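# A short explicit construction of critical circulant tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that for every $k\ge3$ there are circulant tournaments of all orders $N>1$ with $N\equiv1\pmod{m_k}$ that are $k$-critical for both the clique number and the dichromatic number. We give a one-page proof in which each tournament is obtained from the previous one by a single rule based on division with remainder. The proof gives the explicit value $m_k=(7^kk!)^2$, and it covers every order $N>m_k$ with $N\equiv1\pmod{2(k-1)}$.

## 1. Introduction

Given an order of the vertices of a tournament $T$, a *backward clique* is a set of vertices in which every arc points from the later vertex to the earlier one. The *clique number* $\omega(T)$ is the minimum, over all orders, of the largest size of a backward clique. The *dichromatic number* $\chi(T)$ is the least number of transitive sets that partition $V(T)$. For $\theta\in\{\omega,\chi\}$, we call $T$ *$k$-$\theta$-critical* if $\theta(T)=k$ and $\theta(T-v)=k-1$ for every vertex $v$.

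Let $N$ be odd, and let $F\subseteq\{1,\dots,N-1\}$ contain exactly one member of each pair $\{d,N-d\}$. The *circulant tournament* $T_N(F)$ has vertex set $\mathbb Z_N$ and arcs $x\to x+d$ for $d\in F$. It is a Cayley tournament, so it is regular and vertex-transitive.

### Previous results

Infinite families of $k$-$\chi$-critical circulant tournaments exist for all $k\ge3$, by work of Neumann-Lara [6] and of Araujo-Pardo and Olsen [2]. Aboulker, Aubian, Charbit and Lopes [1, Conjecture 50] conjectured that there are infinitely many $k$-$\omega$-critical tournaments for every $k\ge3$. Aubian and Coulomb [3] proved this for $k=3,4$, using families found with Aboulker and Charbit. Lelarge [5] proved it for $k=5$.

Chen and Wang settled the conjecture in the following strong form. To our knowledge, theirs is the only previous proof for general $k$.

**Theorem (Chen and Wang [4, Theorem 1.3]).** *For every $k\ge3$ there is a positive even integer $m_k$ such that every $N>1$ with $N\equiv1\pmod{m_k}$ is the order of a regular, vertex-transitive Cayley tournament that is both $k$-$\omega$-critical and $k$-$\chi$-critical. Consequently, there are infinitely many pairwise nonisomorphic $k$-$\omega$-critical tournaments.*

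### What is new

We give a simpler proof of a stronger statement. The proof uses no outside result.

**Theorem 1.** *Let $k\ge3$ and $m_k=(7^kk!)^2$. For every $N>m_k$ with $N\equiv1\pmod{2(k-1)}$, there is a circulant tournament of order $N$ that is both $k$-$\omega$-critical and $k$-$\chi$-critical.*

Since $2(k-1)$ divides $m_k$, Theorem 1 contains the theorem of Chen and Wang.

We keep their outline. Transitive intervals give the upper bounds, and a copy of the previous tournament in every in-neighborhood gives the lower bound. As in [4], the copy uses only even residues, and a few of its vertices are placed at multiples of the interval length.

The difficulty is to produce this copy, and here the two proofs differ. Chen and Wang work with *templates*, which are general tournaments with rational coordinates. They perturb the coordinates by distinct powers of a parameter and verify the template axioms again. They then compare coefficients of polynomials to show that a generic parameter separates the forward distances from the backward distances and from the positions. Finally they clear denominators, prove that a partial connection set is consistent, and complete it.

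We need none of these steps. The previous tournament is itself circulant, so its forward and backward distances are already distinct. Only the positions have to be distinguished from the forward distances, and one reserved remainder does this. The new connection set is then given outright by rule $(*)$ below.

This also accounts for the explicit bound. In [4] the denominators are exponential in the order of the previous tournament, so that construction, run as written, has tower-type growth in $k$. Our step needs to increase the order by only a factor $O(k)$.

Section 2 contains the whole proof. Section 3 is an independent supplement, giving a direct construction for the conjecture of [1] alone.

## 2. Proof of Theorem 1

We use three standard facts.

1. $\omega(T)\le\chi(T)$. List the transitive classes one after another, each in its transitive order. A backward clique then meets each class at most once.
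2. $\theta(T)\le\theta(T-v)+1$ for $\theta\in\{\omega,\chi\}$. Put $v$ last in the order, or in a class of its own.
3. If the in-neighborhood of every vertex of $T$ contains a copy of $S$, then $\omega(T)\ge\omega(S)+1$. Indeed, in any order, the first vertex extends every backward clique in its in-neighborhood.

For positive integers $h$ and $L$ with $L$ even, call a circulant tournament $T=T_{hL+1}(F)$ **$(h,L)$-good** if

- **(a)** $F$ contains $1,\dots,L-1$ and contains no multiple of $L$;
- **(b)** $\omega(T)\ge h+1$.

The cyclic triangle $T_3(\{1\})$ is $(1,2)$-good.

**Lemma 2.** *An $(h,L)$-good tournament $T$ is both $(h+1)$-$\omega$-critical and $(h+1)$-$\chi$-critical.*

*Proof.* By (a), any $L$ consecutive vertices form a transitive set. For each $v$, the vertices $v+1,\dots,v+hL$ split into $h$ such sets. Hence
$$h+1\le\omega(T)\le\omega(T-v)+1\le\chi(T-v)+1\le h+1,$$
and equality holds throughout. Also $\omega(T)\le\chi(T)\le\chi(T-v)+1$, so $\chi(T)=h+1$. ∎

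**Lemma 3.** *Let $h\ge2$, and let $s,c$ be positive even integers with $s>2(hc+2)$. If there is an $(h-1,\ell)$-good tournament, then there is an $(h,L)$-good tournament with $L=s\ell-c$.*

*Proof.* Let $S=T_{(h-1)\ell+1}(F)$ be $(h-1,\ell)$-good, and put $N=hL+1$. Every integer $d$ can be written uniquely as $d=sq+r$ with $-s/2<r\le s/2$. We call $q$ its *quotient* and $r$ its *remainder*.

Each pair $\{d,N-d\}$ has exactly one even member, so we can define a circulant tournament $T=T_N(F')$ by saying which even numbers lie in $F'$. For even $d$ with $0<d<N$, let
$$d\in F'\quad\Longleftrightarrow\quad d<L\ \text{ or }\ (q\in F\text{ and }r\ne2).\tag{$*$}$$

**Proof of (a).** For $1\le j\le h$, the number $jL=s(j\ell)-jc$ has quotient $j\ell\notin F$. So $jL\notin F'$.

The positive even numbers below $L$ lie in $F'$ by $(*)$. A positive odd number below $L$ equals $N-d$ for an even $d>(h-1)L\ge L$. The quotient of $d$ is at least $(h-1)\ell$, which exceeds every element of $F$. So $d\notin F'$, and $N-d\in F'$.

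**Proof of (b).** By Fact 3 and vertex-transitivity, it suffices to embed $S$ in the in-neighborhood of $0$. Represent the vertices of $S$ by the consecutive integers $\ell,\ell+1,\dots,h\ell$. For $x<y$ in this range, $x\to y$ if and only if $y-x\in F$. Define the even numbers
$$f(x)=\begin{cases}sx+2&\text{if }\ell\nmid x,\\ sx-jc=jL&\text{if }x=j\ell.\end{cases}$$

Let $x<y$. Then $f(y)-f(x)=s(y-x)+r$ with $|r|\le hc+2<s/2$. Thus $f$ increases strictly from $L$ to $hL$, and $f(y)-f(x)$ has quotient $y-x$ and remainder $r$.

*This remainder is never $2$.* If $\ell\mid y$, it is negative. If $\ell\nmid y$, it is $0$ when $\ell\nmid x$, and it is $2+jc>2$ when $x=j\ell$. Now apply $(*)$.

- If $y-x\in F$, then $f(y)-f(x)\in F'$.
- If $y-x\notin F$, then $y\ge x+\ell$ by (a) for $S$. So $f(y)-f(x)\ge f(x+\ell)-f(x)\ge L$, since the middle expression equals $L$ or $s\ell$. Hence $f(y)-f(x)\notin F'$.

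Therefore $f$ embeds $S$ in $T$. Finally, each $f(x)$ is at least $L$, and it either is a multiple of $L$ or has remainder $2$. So $f(x)\notin F'$, which means that $f(x)\to0$. ∎

Every sufficiently large even $L$ has the form required in Lemma 3. Induction from the cyclic triangle therefore proves Theorem 1 for all sufficiently large $N\equiv1\pmod{2(k-1)}$. We now do this with explicit constants.

*Proof of Theorem 1.* Put $L_1=2$ and $L_i=(4i+6)L_{i-1}-2$ for $i\ge2$. Starting from the cyclic triangle, Lemma 3 with $c=2$ and $s=4i+6$ gives an $(i,L_i)$-good tournament for every $i$. Since $4i+6\le7i$ for $i\ge2$, we have $2\le L_i\le7^i\,i!$.

Let $h=k-1$ and $\ell=L_{h-1}$, and write $N=hL+1$. Then $L$ is even, and $hL\ge m_k\ge5h^2\ell^2$. Let $s$ be the least even integer with $s\ell>L$, and put $c=s\ell-L$. Then $c$ is even and $0<c\le2\ell$. Since $h\ell\ge4$,
$$s>L/\ell\ge5h\ell\ge4h\ell+4\ge2(hc+2).$$
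Lemma 3 gives an $(h,L)$-good tournament. It has order $N$, and by Lemma 2 it is $k$-critical for both parameters. ∎

**Example.** The first step has $h=\ell=c=2$ and $s=14$, so $L=26$. Rule $(*)$ gives $T_{53}(\{1,\dots,25,27\})$. The map $f$ places the triangle $26\to44\to52\to26$ in the in-neighborhood of $0$.

## 3. Supplement: the conjecture alone

If one only wants arbitrarily large $k$-$\omega$-critical tournaments, no recursive construction is needed. The following argument combines transitive intervals with the first-vertex argument used in [1] for iterated cyclic triangles. It does not give vertex-transitivity or $\chi$-criticality.

**Proposition 4.** *For all $k\ge3$ and $t\ge1$, there is a $k$-$\omega$-critical tournament with more than $(k-1)t$ vertices.*

*Proof.* Put $h=k-1$, $L=3^ht$ and $N=hL+3^h$. Define a tournament $T$ on $\mathbb Z_N$ by orienting each pair according to the first rule that applies to it.

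1. $x\to x+d$ for $0<d<L$.
2. $x\to y$ if $x-y\equiv3^j\pmod{3^{j+1}}$ for some $0\le j<h$.
3. Orient the pair arbitrarily.

Rule 1 is consistent because $N>2L$. Rule 2 is well defined because $3^h\mid N$. It is consistent because $x-y$ and $y-x$ have different last nonzero ternary digits.

Fix any order of $T$, and put $A_0=\mathbb Z_N$. For $j=0,\dots,h$, let $v_j$ be the first vertex of
$$X_j=A_j\setminus\bigcup_{i<j}\{v_i,v_i+1,\dots,v_i+L-1\}.$$
If $j<h$, let $A_{j+1}\subseteq A_j$ be the residue class of $v_j+3^j$ modulo $3^{j+1}$. Each $v_j$ exists, since $|X_j|\ge(N-jL)/3^j>0$.

Let $i<j$. Then $v_j\in X_i\setminus\{v_i\}$, so $v_j$ comes after $v_i$. By the definition of $X_j$, rule 1 does not give $v_i\to v_j$. Since $v_j\in A_{i+1}$, either rule 1 or rule 2 gives $v_j\to v_i$. Thus $\{v_0,\dots,v_h\}$ is a backward clique, and $\omega(T)\ge k$.

Let $S$ be a minimal subtournament of $T$ with $\omega(S)\ge k$. By Fact 2, it is $k$-$\omega$-critical. Deleting any $3^h$ consecutive vertices from $T$ leaves $h$ transitive intervals. So by Fact 1, $S$ meets every set of $3^h$ consecutive vertices, and $|V(S)|\ge N/3^h=ht+1$. ∎
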